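\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sg}{\sigma_{\rm grav}}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\large Model-Independent Bounds for the Scalar Weak Gravity Conjecture in Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}
\centerline{\bf ABSTRACT}
\vspace{0.1cm}

{\small The Scalar Weak Gravity Conjecture can be phrased as a comparison of scalar and gravitational cross sections in a vacuum. In supergravity this form has been tested one model at a time. We derive tree-level bounds that hold for an arbitrary superpotential and any number of chiral fields. In every supersymmetric Minkowski vacuum with a massive multiplet, there is a scalar amplitude that exceeds its gravitational counterpart at threshold by a factor of at least $5/3$, whatever the K\"ahler potential. For the maximally symmetric no-scale K\"ahler potential, this bound extends to all energies and angles. We also bound the inclusive cross sections, and show by counterexample that the versions of the conjecture involving every scalar can fail. When supersymmetry is broken, every no-scale model with a flat potential satisfies the inclusive conjecture if it has at most 35 chiral fields. Models with $h$ K\"ahler moduli satisfy it with up to $34h$ matter fields, so a second modulus removes the violation previously found when the Standard Model scalars are included.}

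\vspace{0.2in}

\newpage

\section{Introduction}

The swampland program \cite{Vafa} looks for properties that distinguish the low-energy limits of quantum gravity from other effective field theories. Its best known proposal is the weak gravity conjecture \cite{AMNV}, according to which a U(1) gauge force must act more strongly than gravity on some particle. Palti proposed an analogous statement for forces carried by massless scalars \cite{Palti}. This Scalar Weak Gravity Conjecture (SWGC) is supported by identities obeyed by BPS states in extended supergravity \cite{Palti,DM}.

For massive scalars the evidence is weaker. Gonzalo and Ib\'a\~nez suggested a strong version (sSWGC) as an inequality on derivatives of the potential \cite{GI1}, and later as a condition on pair production \cite{GI2}. Difficulties with the first form were pointed out in \cite{FGHL}. Benakli, Branchina and Lafforgue-Marmet \cite{BBL} instead compared the non-relativistic four-point amplitude with $s$-channel graviton exchange,
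\beq
|\A|_{\rm scalar}\ge|\A|_{\rm grav}\, .
\label{amp}
\eeq

The closest work to ours is that of Dudas, Gherghetta, Olive and Verner \cite{DGOV}. They argued that the comparison should only be made at extrema of the potential. Finding that scalar amplitudes often pass through zero as the energy or angle is varied, they replaced (\ref{amp}) by
\beq
\sigma_{\rm scalar}\ge\sg\, ,
\label{cs}
\eeq
and distinguished four versions. The $\sigma_{11}$SWGC asks that one real scalar $\varphi$ obey (\ref{cs}) in one channel $\varphi\varphi\to\varphi'\varphi'$, and the $\sigma_{a1}$SWGC asks this of every $\varphi$. The $\sigma_{1i}$SWGC and $\sigma_{ai}$SWGC are the corresponding statements for cross sections summed over two-scalar final states. These were tested for particular superpotentials with one or two chiral fields in no-scale supergravity \cite{CFKN,EKN}, with
\beq
K=-3\alpha\ln\Big(T+\bar T-\frac13\sum_k|\phi_k|^2\Big)\, .
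\label{coset}
\eeq
The weakest version held in every example. For $W=0$ and $\alpha=1$, the inclusive condition failed when more than 33 fields were added to the two-field model, as happens for the 49 complex scalars of the supersymmetric Standard Model. Ref.~\cite{DGOV} left open which version, if any, discriminates between theories, and at which energies it should be imposed.

In this paper we replace the tests of individual models by general bounds. As in \cite{DGOV}, we work at tree level with the two-derivative action for chiral multiplets, and we count only $s$-channel graviton exchange as gravitational. Let $\chi$ and $\xi$ be the two real scalars of a multiplet of mass $m$. Our main results are the following.

\begin{enumerate}
\item In a supersymmetric Minkowski vacuum, for \emph{any $K$ and any $W$}, a massive multiplet has at threshold
\beq
|\A(\chi\chi\to\xi\xi)|\ge\frac52\frac{m^2}{M_P^2}=\frac53\,|\A|_{\rm grav}\, ,
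\label{main1}
\eeq
unless another multiplet has mass exactly $2m$. The lightest massive multiplet, if non-degenerate, also obeys the inclusive condition just above threshold, however many massless fields there are.

\item For the K\"ahler potential (\ref{coset}) with $\alpha=1$, any number of fields and \emph{any $W$} with such a vacuum, the heaviest multiplet obeys
\beq
|\A(\chi\chi\to\xi\xi)|\ge\frac1{M_P^2}\Big[\frac52m^2+\frac23(s-4m^2)\Big]\ge\frac53\,|\A|_{\rm grav}
\label{main2}
\eeq
at all energies and angles. Every multiplet has, at every energy, a channel satisfying (\ref{cs}). Its inclusive cross section, averaged over $\chi$ and $\xi$, is never below $\frac29\sg$.

\item For \emph{any no-scale model} with $V\equiv0$ and broken supersymmetry, the scalar partners of the goldstino have inclusive cross sections
\beq
\frac{\sigma_{\rm scalar}}{\sg}\ge\frac{5\,(8h+N)}{6\,(h+N)}\, .
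\label{main3}
\eeq
Here $h+N$ is the number of chiral fields and one may always take $h=1$. In models built on a homogeneous volume function, $h$ is the number of K\"ahler moduli.
\end{enumerate}

In Section~\ref{sec:review} we obtain the four-point amplitudes for general $K$ and $W$, using the K\"ahler normal coordinates of \cite{HN,DGOV0}. The gravitational amplitude is reviewed in Section~\ref{sec:grav}. Section~\ref{sec:W} contains the key step. We identify combinations of amplitudes in which the quartic superpotential couplings cancel and the cubic couplings contribute with a controlled sign. Linear relations among such amplitudes are expected from supersymmetric Ward identities, which have been developed for massive multiplets in \cite{HKT,Trott}. A special case of one threshold cancellation was found by Nakayama in gravitational particle production \cite{Nakayama}. To our knowledge the inequalities, and their consequences for the conjecture, are new.

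In Section~\ref{sec:test} we prove the first two results and give examples that limit how far they can be strengthened. Supersymmetry breaking and the inflationary models of \cite{DGOV} are treated in Section~\ref{sec:noscale}, and we conclude in Section~\ref{sec:concl}. We set $M_P=1$ from now on.

\section{Scattering Amplitudes in a Supersymmetric Vacuum}
\label{sec:review}

The scalar Lagrangian of $\mathcal N=1$ supergravity is \cite{Nilles}
\beq
\mathcal L=K_{a\bar b}\,\partial_\mu z_a\partial^\mu\bar z_b-V\, ,\qquad
V=e^K\big(K^{a\bar b}D_aW\,\overline{D_bW}-3|W|^2\big)\, ,
\eeq
with $D_aW=W_a+K_aW$. We take finitely many fields and expand about a supersymmetric Minkowski vacuum, $W=W_a=0$, so that there are no tadpoles. After a change to K\"ahler normal coordinates \cite{HN,DGOV0} and a K\"ahler transformation,
\begin{align}
K&=\sum_a|z_a|^2+\tfrac14R_{a\bar bc\bar d}\,z_a\bar z_bz_c\bar z_d+O(z^5)\, ,\\
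W&=\tfrac12\sum_am_az_a^2+\tfrac16Y_{abc}z_az_bz_c+\tfrac1{24}Q_{abcd}z_az_bz_cz_d+O(z^5)\, .
\label{W}
\end{align}
We have used a unitary rotation to make $W_{ab}$ diagonal, with $m_a\ge0$. By a multiplet we always mean one of the $z_a=(\chi_a+i\xi_a)/\sqrt2$ in such a basis. The K\"ahler potential (\ref{coset}) becomes $-3\alpha\ln(1-\sum|z_a|^2/3\alpha)$ about any point, so that
\beq
R_{a\bar bc\bar d}=\frac1{3\alpha}\,(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb})\, .
\label{Rcoset}
\eeq

To the order we need, $D_aW=W_a+\bar z_aW$. The quadratic part $W_2$ of $W$ obeys $z_a\partial_aW_2=2W_2$, so the cross term in $|D_aW|^2$ is $4|W_2|^2$. Combining it with $-3|W|^2$ and expanding $e^K$ and $K^{a\bar b}$ gives
\begin{align}
V={}&\sum_a|W_a|^2-\sum_{abcd}R_{a\bar bc\bar d}\,m_am_b\,\bar z_az_bz_c\bar z_d\nonumber\\
&+\sum_a|z_a|^2\sum_bm_b^2|z_b|^2+\frac14\Big|\sum_am_az_a^2\Big|^2+O(z^5)\, .
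\label{V}
\end{align}
The only cubic vertices are $\frac12\sum m_aY_{abc}\bar z_az_bz_c$ and its conjugate.

Our sign convention is that a quartic potential contributes minus its fourth derivative to the amplitude. It is useful to define
\beq
\R_{ab,cd}(w)=R_{a\bar cb\bar d}+\sum_e\frac{Y_{abe}\bar Y_{cde}}{m_e^2-w}\, .
\eeq
Consider the legs $z_az_b\bar z_c\bar z_d$, and let $s,t,u$ be the invariants of the pairs $(ab)$, $(ac)$, $(ad)$. The amplitude is
\begin{align}
F_{ab,cd}(s,t,u)={}&s\,\R_{ab,cd}(s)+m_bm_c\R_{ac,bd}(t)+m_am_d\R_{bd,ac}(t)\nonumber\\
&+m_bm_d\R_{ad,bc}(u)+m_am_c\R_{bc,ad}(u)\nonumber\\
&-(m_a^2+m_b^2)(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})-m_am_c\,\delta_{ab}\delta_{cd}\, .
\label{F}
\end{align}
The term $sR_{a\bar cb\bar d}$ comes from the kinetic vertex \cite{DGOV0}. The $|Y|^2$ contact term combines with $s$-channel exchange through $-1+m_e^2/(m_e^2-s)=s/(m_e^2-s)$. The next four terms collect the curvature term in (\ref{V}) and the $t$- and $u$-channel exchanges, each with two orientations of the propagator. The last line comes from the second line of (\ref{V}).

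The amplitude with four holomorphic legs vanishes, since there is no such contact term and no $\bar z\bar z$ propagator. The amplitude with legs $z_iz_iz_j\bar z_j$ (no sums) is $m_jE$, where
\beq
E=-Q_{iijj}+\sum_em_e\left[\frac{Y_{iie}Y_{jje}}{m_e^2-s}+\frac{Y_{ije}^2}{m_e^2-t}+\frac{Y_{ije}^2}{m_e^2-u}\right]
\label{E}
\eeq
is symmetric in $i$ and $j$. We always exclude the isolated energies at which $s$ lies on a pole.

We now pass to real fields. Let $\A_{ij}^{\eta\eta'}$ be the amplitude for a pair of identical scalars in multiplet $i$ to go to a pair of identical scalars in multiplet $j$. The labels $\eta$ and $\eta'$ refer to the initial and final pair, and equal $+1$ for $\chi\chi$ and $-1$ for $\xi\xi$. Each pair corresponds to the legs $\frac12[z\bar z+\bar zz+\eta(zz+\bar z\bar z)]$, so
\beq
\A_{ij}^{\eta\eta'}=P+\tfrac12\eta\eta'\,\re D+(\eta\,m_j+\eta'm_i)\,\re E\, ,
\label{real}
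\eeq
where $P=\frac12[F_{ij,ij}(u,s,t)+F_{ij,ij}(t,s,u)]$ and $D=F_{ii,jj}(s,t,u)$. Writing
\beq
\mathcal B=\R_{ij,ij}\, ,\qquad\mathcal C=\R_{ii,jj}\, ,\qquad\Sigma=m_i^2+m_j^2\, ,
\eeq
we find from (\ref{F})
\begin{align}
P&=\tfrac12\big[(t+\Sigma)\mathcal B(t)+(u+\Sigma)\mathcal B(u)\big]+2m_im_j\,\re\mathcal C(s)-\Sigma-3m_i^2\delta_{ij}\, ,\label{P}\\
D&=s\,\mathcal C(s)+2m_im_j\big[\mathcal B(t)+\mathcal B(u)\big]-m_im_j-4m_i^2\delta_{ij}\, .\label{D}
\end{align}
The bounds will depend on $K$ only through the holomorphic sectional and bisectional curvatures
\beq
H_i=R_{i\bar\imath i\bar\imath}\, ,\qquad B_{ij}=R_{i\bar\imath j\bar\jmath}\, ,\qquad B_{ii}=H_i\, .
\eeq
For (\ref{coset}) these are $H_i=2/(3\alpha)$ and $B_{ij}=1/(3\alpha)$ for $j\ne i$.

\section{Gravitational scattering amplitudes}
\label{sec:grav}

We use the kinematic variables
\beq
\beta_i=\sqrt{1-4m_i^2/s}\, ,\qquad\beta=\beta_i\beta_j\, ,\qquad x=s-4m_i^2\, ,\qquad\zeta=\cos\theta\, ,
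\eeq
in terms of which $t,u=\Sigma-\frac s2(1\mp\beta\zeta)$. Angular averages are denoted by $\langle f\rangle=\frac12\int_{-1}^1f\,d\zeta$, and $\|f\|^2=\langle f^2\rangle$.

In the center of mass frame, the stress tensor vertex of a pair moving along $\hat n$ has only spatial components, $\Theta_{kl}=\frac s2(\delta_{kl}-\beta_i^2\hat n_k\hat n_l)$. Graviton exchange gives $-(\Theta_{kl}\Theta'_{kl}-\frac12\Theta_{kk}\Theta'_{ll})/s$, which is
\beq
\G=\G_0+\frac{s\beta^2}4(1-\zeta^2)\, ,\qquad\G_0=\Sigma-\frac{2m_i^2m_j^2}s\ge0\, .
\label{G}
\eeq
This agrees with \cite{DGOV} up to the overall sign convention. It follows that
\beq
\langle\G\rangle=\G_0+\frac{s\beta^2}6=\frac{(s+2m_i^2)(s+2m_j^2)}{6s}\, ,\qquad
\|\G\|^2=\langle\G\rangle^2+\frac{s^2\beta^4}{180}\, .
\label{Gav}
\eeq
Since $\langle\G\rangle\ge s/6$, we also have
\beq
\|\G\|^2\le\big(1+\tfrac15\beta^4\big)\langle\G\rangle^2\, .
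\label{Gvar}
\eeq

For $m_i=m_j=m$ we can write $\G=\frac32m^2+\frac x4g$, where
\beq
g=\frac{4m^2}s\cdot\frac12+\frac xs\,(1-\zeta^2)
\eeq
is a convex combination of $\frac12$ and $1-\zeta^2$. Thus $0\le g\le1$, $\langle g\rangle\le\frac23$ and $\|g\|^2\le\frac8{15}$, and therefore
\beq
\G\le\frac32m^2+\frac x4\, ,\qquad\|\G\|^2\le\frac94m^4+\frac12m^2x+\frac{x^2}{30}\, .
\label{Gself}
\eeq

The cross section for a channel with amplitude $\A$ is $\beta_j\|\A\|^2/(32\pi s\beta_i)$. We call multiplet $j$ open if $4m_j^2<s$, and let $n$ be the number of open multiplets. The inclusive cross sections $\sigma_+$ for $\chi_i\chi_i$ and $\sigma_-$ for $\xi_i\xi_i$ obey
\beq
\sigma_\eta\ge\frac1{32\pi s\beta_i}\sum_{j\ \rm open}\beta_j\sum_{\eta'}\|\A_{ij}^{\eta\eta'}\|^2\, ,\qquad
\sg=\frac1{32\pi s\beta_i}\sum_{j\ \rm open}2\beta_j\|\G\|^2\, .
\label{incl}
\eeq
The first relation omits final states with two different scalars. The graviton does not produce these, so our lower bounds hold whether or not they are counted. We write $\bar\sigma=\frac12(\sigma_++\sigma_-)$. If $\bar\sigma\ge\sg$, then at least one of $\chi_i$ and $\xi_i$ satisfies the inclusive condition, and the $\sigma_{1i}$SWGC holds.

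\section{The role of the superpotential}
\label{sec:W}

An individual amplitude can often be tuned away. For example, $Q_{iiii}$ shifts $\A_{ii}^{++}$ by an arbitrary constant when $m_i\neq0$. We now identify the quantities that resist such tuning.

\subsection{Scattering within a multiplet}

Take $j=i$ and $m=m_i$, so that $\mathcal B=\mathcal C\equiv\mathcal H$ and $t+u=-x$. The term with $E$ drops out of $\A_{ii}^{+-}=\A_{ii}^{-+}$, and (\ref{P}) and (\ref{D}) give
\begin{align}
-\A_{ii}^{+-}&=\frac52m^2+\frac12\big[x\,\mathcal H(s)-t\,\mathcal H(t)-u\,\mathcal H(u)\big]\nonumber\\
&=\frac52m^2+H_i\,x+\frac12\sum_e|Y_{iie}|^2f_e\, ,
\label{self}
\end{align}
where
\beq
f_e=\frac x{m_e^2-s}+\frac{|t|}{m_e^2+|t|}+\frac{|u|}{m_e^2+|u|}\, .
\eeq
Because $|t|+|u|=x$, the last two terms add up to at least $x/(m_e^2+x)$. Hence
\beq
f_e\ge\frac{2x\,(m_e^2-2m^2)}{(m_e^2+x)(m_e^2-s)}\, .
\label{fe}
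\eeq
The right-hand side is negative only if $2m^2<m_e^2<s$. We call multiplet $i$ \emph{non-resonant} at energy $s$ if $Y_{iie}=0$ for all $e$ in this mass range. We have shown that a non-resonant multiplet obeys
\beq
-\A_{ii}^{+-}\ge\frac52m^2+H_i\,x
\label{pointwise}
\eeq
at every angle. The heaviest multiplet is non-resonant at all energies.

\subsection{A sum rule without $s$-channel poles}

To treat resonances and other final states, we eliminate $\mathcal C(s)$. Let $r=4m_im_j/s$, which lies in $[0,1)$ for open multiplets, and define
\beq
X=-\sum_{\eta,\eta'}\frac{1-r\eta\eta'}4\,\A_{ij}^{\eta\eta'}=-P+\frac r2\,\re D\, .
\label{Xdef}
\eeq
The four weights are positive and sum to one, and their squares sum to $(1+r^2)/4$. The triangle and Cauchy--Schwarz inequalities then give
\beq
\max_{\eta,\eta'}\|\A_{ij}^{\eta\eta'}\|\ge\|X\|\, ,\qquad
\frac12\sum_{\eta,\eta'}\|\A_{ij}^{\eta\eta'}\|^2\ge\frac{2\|X\|^2}{1+r^2}\, .
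\label{CS}
\eeq

Both $E$ and $\mathcal C(s)$ cancel in $X$. The coefficient of $\mathcal B(t)$ is
\beq
-\frac12\Big(t+\Sigma-\frac{8m_i^2m_j^2}s\Big)=\frac{s\beta}4(\beta-\zeta)\, ,
\eeq
and that of $\mathcal B(u)$ follows from $\zeta\to-\zeta$. The propagators contain $m_e^2-t=\frac s2(q_e-\beta\zeta)$, with
\beq
q_e=\frac{\beta_i^2+\beta_j^2}2+\frac{2m_e^2}s\ge\beta\, .
\label{q}
\eeq
Adding the two channels, we obtain the sum rule
\beq
X=X_0+\beta^2\sum_e|Y_{ije}|^2\,k_{q_e,\beta}(\zeta)\, ,\qquad
k_{q,\beta}(\zeta)=\frac{q-\zeta^2}{q^2-\beta^2\zeta^2}\, ,
\label{sumrule}
\eeq
where the angle-independent term is
\beq
X_0=\langle\G\rangle+\frac12\Big(B_{ij}-\frac13\Big)s\beta^2+\delta_{ij}\Big(3m_i^2-\frac{8m_i^4}s\Big)\, .
\label{X0}
\eeq
The last term is non-negative. Thus $X_0\ge\langle\G\rangle$ whenever $B_{ij}\ge\frac13$, which is exactly the no-scale value. For $j\ne i$, $B_{ij}=\frac13$ and $Y_{ije}=0$, the combination $X$ equals the $s$-wave part of the gravitational amplitude for all masses and energies.

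As a check, consider the model $W=m(T-1)^2+\lambda\phi^3$ of \cite{DGOV}, in which the modulus has mass squared $M^2=8m^2/9$. Eq.~(\ref{self}) gives $-\frac52M^2=-\frac{20}9m^2$ at threshold. For annihilation into the massless field, (\ref{sumrule}) gives $P=-\frac8{27}m^2-\frac s6$. Both agree with the amplitudes reported there.

\subsection{Integrating over the scattering angle}

The function $k_{q,\beta}$ can be negative near $\zeta=\pm1$, and the couplings $Y_{ije}$ can be arbitrarily large in Planck units. Nevertheless $X$ cannot be small at all angles. To see this, write
\beq
k_{q,\beta}=\frac1q-\frac{(q-\beta^2)\,\zeta^2}{q\,(q^2-\beta^2\zeta^2)}\, .
\eeq
Suppose first that $q_e>\beta$ for every exchanged field. Since $\beta\ge\beta^2$, there is a uniformly convergent expansion
\beq
X=c_0-\sum_{\ell\ge1}c_\ell\,\zeta^{2\ell}\, ,\qquad c_0\ge X_0\, ,\qquad c_\ell\ge0\quad(\ell\ge1)\, .
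\eeq
The weight $\omega=1-\frac53\zeta^2$ has $\langle\omega\rangle=\|\omega\|^2=\frac49$, and
\beq
\langle\omega\,\zeta^{2\ell}\rangle=\frac{4(1-\ell)}{3(2\ell+1)(2\ell+3)}\le0\qquad(\ell\ge1)\, .
\eeq
Therefore $\frac23\|X\|\ge\langle\omega X\rangle\ge\frac49X_0$, that is,
\beq
\|X\|\ge\tfrac23X_0\, .
\label{twothirds}
\eeq
The remaining case $q_e=\beta$ requires $m_e=0$ and $m_i=m_j$. If $m_i=0$, then $k=1$ and the argument is unchanged. If $m_i>0$, then $X$ has a Coulomb pole at $\zeta=\pm1$ and $\|X\|=\infty$. So (\ref{twothirds}) holds for every superpotential.

When one of the two multiplets is massless, the factor $\frac23$ can be removed, because $\langle k_{q,\beta}\rangle\ge0$. This is clear for $q\ge1$. Otherwise, (\ref{q}) gives $q\ge(1+\beta^2)/2$, so we may write $q=(1+b^2)/2$ with $\beta\le b<1$. Then $k_{q,\beta}=\rho\,k_{q,b}$, where
\beq
\rho=\frac{q^2-b^2\zeta^2}{q^2-\beta^2\zeta^2}
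\eeq
is positive and non-increasing in $\zeta^2$. The function $k_{q,b}$ changes from positive to negative at $\zeta^2=q$. Hence $k_{q,\beta}\ge\rho|_{\zeta^2=q}\,k_{q,b}$ for all $\zeta$. Finally, using $\tanh^{-1}(b/q)=2\tanh^{-1}b$,
\beq
\langle k_{q,b}\rangle=\frac{b-(1-b^2)\tanh^{-1}b}{b^3}\ge0\, ,
\eeq
since $\tanh^{-1}b\le b/(1-b^2)$. We conclude that
\beq
\|X\|\ge\langle X\rangle\ge X_0\qquad\text{if }m_im_j=0\, .
\label{massless}
\eeq
If it is the final multiplet that is massless, (\ref{real}) gives $\sum_{\eta'}\A_{ij}^{\eta\eta'}=-2X$ for each $\eta$. No average over initial states is then needed:
\beq
\sum_{\eta'}\|\A_{ij}^{\eta\eta'}\|^2\ge2\|X\|^2\qquad\text{if }m_j=0\, .
\label{each}
\eeq

\section{Testing the Conjecture with an arbitrary superpotential}
\label{sec:test}

\subsection{Threshold Scattering}
\label{sec:thr}

In this subsection both $K$ and $W$ are arbitrary. Let $m=m_i>0$, and assume that no multiplet has mass exactly $2m$. This is automatic for the heaviest multiplet.

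As $x\to0$, the right-hand side of (\ref{fe}) tends to zero for $m_e>0$ and is positive for $m_e=0$. Also $\G\to\frac32m^2$. Eq.~(\ref{self}) therefore gives, uniformly in the angle,
\beq
\liminf_{x\to0}\frac{|\A_{ii}^{+-}|}{\G}\ge\frac53\, ,
\label{thr}
\eeq
which is (\ref{main1}). If no massless field is exchanged, the amplitude tends exactly to $-\frac52m^2$. Both $\chi_i$ and $\xi_i$ thus have a channel whose cross section at threshold is at least $25/9$ times the gravitational one.

Suppose in addition that no other multiplet has a mass in the interval $(0,m]$. Just above threshold, the open channels are $j=i$ and the massless multiplets. For the latter, $\beta^2=x/s$ and $q_e\ge\frac12$, so that
\beq
X=m^2+O(x)\, ,\qquad\G=m^2+O(x)\, .
\label{cancel}
\eeq
Combining (\ref{incl}), (\ref{each}) and (\ref{thr}), we find
\beq
32\pi s\beta_i\,(\sigma_\eta-\sg)\ge\beta_i\Big[\frac{25}4-\frac92-o(1)\Big]m^4-O(x)\, .
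\eeq
The first term is positive and of order $\sqrt x$. Hence \emph{there is an interval above threshold on which both $\chi_i$ and $\xi_i$ obey the inclusive condition}, for any number of massless fields.\footnote{Eq.~(\ref{cancel}) says that the scalar amplitude, averaged over the two massless final states, cancels graviton exchange at threshold. Nakayama \cite{Nakayama} found this cancellation for a minimal K\"ahler potential, and found that a non-minimal term can spoil it. His inflaton belongs to a degenerate Dirac pair and is not one of the basis states of (\ref{W}). For a non-degenerate multiplet the cancellation holds for every $K$.}

For a general massive multiplet we use (\ref{CS}). For $j\ne i$ with $m_j\le m$, the sum rule gives $X\to\G$ as $x\to0$. The only exception is the case $q_e=\beta$ above, where the scalar cross section is infinite. Each such channel therefore contributes to $\bar\sigma$ at least a fraction $m^2/(m^2+m_j^2)$ of its contribution to $\sg$. For $j=i$, (\ref{thr}) gives a fraction of at least $25/18$. Thus
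\beq
\liminf_{x\to0}\frac{\bar\sigma}{\sg}\ge\frac12\, .
\label{half}
\eeq

\subsection{Single Channels at All Energies}
\label{sec:excl}

Far above threshold some curvature is needed, since for $R_{a\bar bc\bar d}=0$ the scalar amplitudes do not grow with $s$.

For a non-resonant multiplet, and in particular for the heaviest one, compare (\ref{pointwise}) with (\ref{Gself}). The amplitude condition (\ref{amp}) holds at every angle if $H_i\ge\frac14$. It holds with a margin of $5/3$ if $H_i\ge\frac5{12}$, and setting $H_i=\frac23$ gives (\ref{main2}). In a theory with a single multiplet, the same two equations give the inclusive condition for both scalars if $H_i\ge1/\sqrt{15}$.

For the K\"ahler potential (\ref{coset}), the first and last of these conditions read $\alpha\le8/3$ and $3\alpha^2\le20$. They are the limits obtained in \cite{DGOV} for $W=0$, and we see that they suffice for every superpotential with a supersymmetric Minkowski vacuum.

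Now let $i$ be any multiplet with $H_i\ge\frac23$, resonant or not. For $j=i$ we have $\G_0=2m^2-2m^4/s$, and (\ref{X0}) with $s\ge4m^2$ gives
\beq
X_0\ge5m^2-\frac{10m^4}s+\frac{s\beta^2}3\ge\frac53\G_0+\frac{s\beta^2}3\, .
\eeq
From (\ref{G}), $\|\G\|\le\G_0+s\beta^2/\sqrt{30}$. Eqs.~(\ref{CS}) and (\ref{twothirds}) then give
\beq
\max_{\eta,\eta'}\|\A_{ii}^{\eta\eta'}\|\ge\frac{10}9\Big(\G_0+\frac{s\beta^2}5\Big)\ge\frac{10}9\|\G\|\, .
\label{every}
\eeq
At each energy, one of the processes $\chi\chi\to\chi\chi$, $\xi\xi\to\xi\xi$ and $\chi\chi\to\xi\xi$ therefore has a cross section at least $100/81$ times the gravitational one. This proves the $\sigma_{11}$SWGC within every multiplet separately.

\subsection{Inclusive Cross Sections at All Energies}
\label{sec:inclusive}

Here we assume that the initial multiplet has
\beq
H_i\ge\frac23\, ,\qquad B_{ij}\ge\frac13\quad\text{for all }j\, ,
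\label{curv}
\eeq
so that $X_0\ge\langle\G\rangle$ in every channel. This holds for all multiplets of (\ref{coset}) when $\alpha\le1$.

\subsubsection{General case}

We have $\beta^4\le\beta_i^2\le1-r^2$, and $(1+r^2)(6-r^2)\le10$ for $r\le1$. Eq.~(\ref{Gvar}) then implies $(1+r^2)\|\G\|^2\le2\langle\G\rangle^2$. By (\ref{twothirds}),
\beq
\frac{\|X\|^2}{1+r^2}\ge\frac49\,\frac{\langle\G\rangle^2}{1+r^2}\ge\frac29\|\G\|^2\, .
\eeq
Using (\ref{CS}) and summing over channels,
\beq
\bar\sigma\ge\frac29\,\sg\, .
\label{twoninths}
\eeq
This holds for any spectrum, any couplings and any number of fields.

\subsubsection{Massless initial or final states}

Suppose that $m_im_j=0$ for every open $j\ne i$. Define
\beq
\Delta_j=\frac12\sum_{\eta,\eta'}\|\A_{ij}^{\eta\eta'}\|^2-2\|\G\|^2\, .
\eeq
For $j\ne i$ we have $r=0$, and (\ref{CS}), (\ref{massless}) and (\ref{Gav}) give $\Delta_j\ge-s^2\beta^4/90$. The deficit is at most the spin-two part of the gravitational cross section. Since $s\beta^2\le x$ and $\beta_j\le1$,
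\beq
32\pi s\beta_i\,(\bar\sigma-\sg)\ge\beta_i\Delta_i-(n-1)\frac{x^2}{90}\, .
\label{budget}
\eeq

First let $m_i=0$, with no restriction on $W$. For $j=i$, (\ref{massless}) gives $\|X\|\ge s/3$. Hence $\Delta_i\ge\frac29s^2-\frac1{15}s^2=\frac{14}{90}s^2$, and
\beq
\bar\sigma\ge\sg\qquad\text{for }m_i=0\text{ and }n\le15\, .
\label{n15}
\eeq
For larger $n$, (\ref{massless}) and (\ref{Gvar}) still give $\bar\sigma\ge\frac56\sg$.

Next let $i$ be non-resonant, with any mass $m$. Eqs.~(\ref{pointwise}) and (\ref{Gself}) give
\beq
\Delta_i\ge\frac74m^4+\frac73m^2x+\frac{17}{45}x^2\ge\frac{34}{90}\,x\,(x+2m^2)\, .
\label{Deltai}
\eeq
Moreover $\beta_i^2=x/(x+4m^2)$ implies $\beta_i\ge x/(x+2m^2)$. Inserting both in (\ref{budget}), we find
\beq
\bar\sigma\ge\sg\qquad\text{for non-resonant }i\text{ and }n\le35\, .
\label{n35}
\eeq
If the other open multiplets are all massless, (\ref{each}) shows that this holds for $\sigma_+$ and $\sigma_-$ separately.

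\subsection{Counterexamples}
\label{sec:counter}

The following examples use the K\"ahler potential (\ref{coset}). We give $W$ in normal coordinates, with real parameters.

\emph{The factor $\frac12$ in (\ref{half}) is optimal.} Take $\alpha=8/15$ and $W=\frac m2\sum_{a=1}^nz_a^2$. The symmetries $z_a\to-z_a$ and $z\to\bar z$ forbid final states with two different scalars. At threshold $\A_{ii}^{\eta\eta'}=\frac52\eta\eta'm^2$, and $\A_{ij}^{\eta\eta'}=\frac34(\eta\eta'-1)m^2$ for $j\ne i$. Hence $\sigma_\eta/\sg=(9n+41)/(18n)$, which tends to $\frac12$ at large $n$. This also shows that non-degeneracy is needed for the inclusive result of Section~\ref{sec:thr}.

\emph{The numbers 15 and 35 are optimal.} For 35 this is the case $W=0$ found in \cite{DGOV}. For 15, take $\alpha=1$ and
\beq
W=\frac12\sum_{a=1}^n\big(y\,S_az_a^2+\mu S_a^2\big)\, ,\qquad s=\mu^2+\frac32y^2\, .
\eeq
Only the $z_a$ are open, and the same symmetries forbid mixed final states. At this energy $\mathcal H(s)=0$. As $y\to0$, we have $\A_{ii}^{\eta\eta'}\to-s/3$, while $\A_{ij}^{\eta\eta'}=-s/6$ for $j\ne i$. For each $z_a$, the ratio $\sigma_\eta/\sg$ tends to $5(n+3)/(6n)$, which is less than one for $n\ge16$.

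\emph{Eqs.~(\ref{every}) and (\ref{twoninths}) need not hold for each real scalar.} Take $\alpha=1$, two fields, and
\beq
W=\frac m2z^2+\frac Q{24}z^4+\frac y2Sz^2+\frac\mu2S^2\, ,\qquad s=5m^2\, ,\qquad\mu^2=s-\frac3{19}y^2\, .
\eeq
Then $\mathcal H(s)=-\frac{17}3$. As $y\to0$, $\mathcal H(t)$ and $\mathcal H(u)$ tend to $\frac23$, so (\ref{self}) gives $\A^{+-}\to0$. The amplitude $\A^{++}$ becomes independent of the angle, and can be cancelled by a choice of $Q$. No final state containing $S$ is accessible, and $\chi\xi$ is forbidden by conjugation symmetry. Thus $\sigma_+/\sg$ can be made arbitrarily small. The $\sigma_{a1}$SWGC and $\sigma_{ai}$SWGC, imposed at all energies, therefore fail in a supersymmetric Minkowski vacuum of a two-field no-scale model.

\section{Confronting Supersymmetry Breaking and Inflation}
\label{sec:noscale}

\subsection{General No-scale Models}

Let $G=K+\ln|W|^2$ satisfy the no-scale condition $G^aG_a=3$ identically, so that $V\equiv0$ with supersymmetry broken. The scalar Lagrangian is then purely kinetic, and Section~\ref{sec:review} applies with $m=Y=Q=0$. With $C_{ij}=\re R_{i\bar\jmath i\bar\jmath}$, we have $\A_{ij}^{\eta\eta'}=-\frac s2(B_{ij}-\eta\eta'C_{ij})$ and $\|\G\|^2=s^2/30$. Hence
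\beq
\frac{\sigma_\eta}{\sg}\ge\frac{15}{2n}\sum_j\big(B_{ij}^2+C_{ij}^2\big)\, .
\label{flat}
\eeq

The curvature along the goldstino direction is constrained by relations familiar from studies of vacuum stability \cite{GRS,Covi,CZ}. We derive the ones we need. Choose normal coordinates with $z_1$ along the gradient of $G$. Then
\beq
G_a=\sqrt3\,\delta_{a1}+\bar z_a+L_{ab}z_b+\dots\, ,
\eeq
where $L$ is symmetric and the omitted quadratic terms are holomorphic. The no-scale condition becomes
\beq
\sum_a|G_a|^2-3R_{1\bar1c\bar d}\,z_c\bar z_d+O(z^3)=3\, .
\eeq
Its linear terms give $L_{1b}=-\delta_{1b}$. Its $|z_j|^2$ terms give
\beq
3B_{1j}=1+\sum_a|L_{aj}|^2\, .
\eeq
Thus $B_{11}=C_{11}=\frac23$ and $B_{1j}\ge\frac13$, so (\ref{curv}) is a consequence of the no-scale condition. Eq.~(\ref{flat}) now gives
\beq
\frac{\sigma_\eta}{\sg}\ge\frac{5\,(n+7)}{6n}\, ,
\eeq
which is (\ref{main3}) with $h=1$. Every such model with $n\le35$ satisfies the $\sigma_{1i}$SWGC, at all energies and at every point of its moduli space. Equality holds for (\ref{coset}) with $\alpha=1$, which is therefore the least favorable no-scale geometry.

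\subsection{Several K\"ahler Moduli}

Now take a constant superpotential and
\beq
K=-\ln\mathcal V(\tau^1,\dots,\tau^h)\, ,\qquad\tau^p=T^p+\bar T^p-\kappa^p(\phi,\bar\phi)\, .
\eeq
Here $\mathcal V$ is homogeneous of degree three, and the $\kappa^p$ are arbitrary real functions of $N$ matter fields. We work at any point where the metric is positive. In this subsection $p,q,r,l$ label the moduli, and capital indices run over all fields. Homogeneity gives
\beq
\tau^pK_p=-3\, ,\quad\tau^pK_{pq}=-K_q\, ,\quad\tau^pK_{pqr}=-2K_{qr}\, ,\quad\tau^pK_{pqrl}=-3K_{qrl}\, .
\eeq
By the chain rule, $\tau^pK_{p\bar J}=-K_{\bar J}$ and $\tau^pK_{pr\bar J}=-2K_{r\bar J}$. The first of these shows that $\tau^p\,\partial/\partial T^p$ is minus the gradient of $K$. Its squared norm is 3, so the model is no-scale. The second gives
\beq
\tau^pR_{p\bar qr\bar l}=\tau^p\big(K_{pqrl}-K^{I\bar J}K_{pr\bar J}K_{I\bar q\bar l}\big)=-3K_{qrl}+2K_{qrl}=-K_{qrl}\, .
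\eeq
A further contraction with $\tau$, on any index, gives twice the metric.

Choose $z_1$ along $\tau^p\,\partial/\partial T^p$, and complete it to a real orthonormal basis $z_1,\dots,z_h$ of the $T^p$ directions. Then $B_{1j}=C_{1j}=\frac23$ for all $j\le h$. The other $N$ directions have $B_{1j}\ge\frac13$ by the previous subsection. Inserting these values in (\ref{flat}) proves (\ref{main3}). In particular,
\beq
\sigma_\eta\ge\sg\qquad\text{for}\quad N\le34\,h\, .
\eeq
Two moduli are enough to accommodate the 49 complex scalars of the supersymmetric Standard Model.

The bound (\ref{main3}) is attained for every $h$ and $N$ by a product of $h$ copies of (\ref{coset}) with $\alpha=1/h$, with the matter fields distributed among the factors. There $z_1$ has a component $1/\sqrt h$ in each factor. By (\ref{Rcoset}), $R_{1\bar1c\bar d}$ and $R_{1\bar c1\bar d}$ are real and diagonal, with entries $\frac23$ and $\frac23$ for the moduli, and $\frac13$ and $0$ for the matter fields.

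\subsection{General Supersymmetry Breaking}

With broken supersymmetry and no restriction on $K$, there is no bound at all. Start from the Polonyi model \cite{Nilles}, which has a canonical K\"ahler potential and a stable Minkowski vacuum with auxiliary field $F_z\ne0$. Let $z$ be the fluctuation about this vacuum, and add to $K$ a real homogeneous polynomial $\delta K_\ell(z,\bar z)$ of degree $\ell\ge5$. The new kinetic vertices have at least five legs, while
\beq
\delta V=-|F_z|^2\,\partial_z\partial_{\bar z}\,\delta K_\ell+O(z^{\ell-1})\, .
\eeq
Every real homogeneous polynomial of degree $\ell-2$ is of the form $\partial_z\partial_{\bar z}\delta K_\ell$. We can therefore choose $\delta K_5$ to remove the cubic terms of $V$, and then $\delta K_6$ to remove the quartic terms. The vacuum and the masses are unchanged, but all scalar four-point amplitudes vanish. All four versions of the conjecture then fail.

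\subsection{Inflationary Models}

Two realizations of Starobinsky inflation were examined in \cite{DGOV}. The Wess--Zumino-like model \cite{ENO} has $W=M(\phi^2/2-\phi^3/3\sqrt3)$. For vanishing gravitino mass, its minimum is supersymmetric and the inflaton multiplet is the only massive one. At the minimum, the quartic term that stabilizes $T$ changes only the curvature component along $T$ itself, so the inflaton obeys (\ref{curv}). It therefore satisfies (\ref{main2}) for any stabilization scale.

Let us add 49 massless matter fields to the logarithm in $K$, with arbitrary cubic and higher superpotential couplings, so that $n=51$. Eqs.~(\ref{budget}) and (\ref{Deltai}), with $\beta_i\ge x/(x+2M^2)$, show that the inflaton obeys the inclusive condition whenever
\beq
\frac74M^4+\frac{11}9M^2x-\frac8{45}x^2\ge0\, .
\eeq
This includes the whole range $4M^2<s\le12M^2$.

The Cecotti model \cite{Cecotti} has two degenerate multiplets at its minimum. In the basis (\ref{W}), the bounds (\ref{thr}) and (\ref{half}) hold for any stabilizing term in $K$. The asymptotic saddle points of both models have positive vacuum energy, and our results do not apply to them.

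\section{Conclusions}
\label{sec:concl}

We have shown that part of the scalar weak gravity conjecture follows from supergravity itself. Any supersymmetric Minkowski vacuum with a massive multiplet satisfies the $\sigma_{11}$SWGC at threshold. Barring coincidences among the masses, so does every massive scalar, and the lightest one satisfies the inclusive condition as well. With the no-scale K\"ahler potential, the $\sigma_{11}$SWGC holds at all energies, and the heaviest multiplet has a channel that satisfies the amplitude condition at every angle.

This answers some of the questions raised in \cite{DGOV}. For the vacua we have covered, these versions of the conjecture cannot separate the landscape from the swampland, because they hold whether or not the theory has an ultraviolet completion. Imposing the condition on every real scalar at every energy is a real restriction, but it excludes even a two-field supersymmetric model with a narrow resonance. The failure of the inclusive condition for many fields has a simple origin. The no-scale curvature reproduces the spin-zero part of graviton exchange, and leaves the spin-two part to be compensated by the moduli channels. Each K\"ahler modulus compensates for 34 matter fields.

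Our analysis is restricted to tree level, to two-scalar final states, and to theories without gauge interactions. We do not claim that the constants in (\ref{every}) and (\ref{twoninths}) are optimal. The main case left open is that of vacua with broken supersymmetry and massive scalars, such as uplifted minima. The modified Polonyi model shows that the conjecture has real content there, and that any proof would need further input on the K\"ahler potential.

\end{document}
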